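# Optimal rates for approximating the mapping between systems in generalized synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the mapping between two systems in generalized synchronization can be recovered from one time series when neither equation of motion is known. A description length criterion, applied to the response law, converges faster than the optimal regression rate for the mapping's own smoothness class. For infinitely smooth systems the rate is arbitrarily close to parametric, even if the mapping is nowhere differentiable. Lower bounds show that the rate has two regimes and is optimal in both, up to logarithms.

A chaotic system can force an identical copy of itself to follow its trajectory [1]. When drive and response differ, the response may still become a function of the drive state, $y=\phi(x)$. This is *generalized synchronization* (GS) [2]. After sampling, the dynamics is

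$$x_{n+1}=f(x_n),\qquad y_{n+1}=g(x_n,y_n),\tag{1}$$

where $x$ has dimension $d$ and $y$ has dimension $r$. Write $b=f^{-1}$. If $g$ contracts in $y$, then $\phi$ is the unique bounded solution of

$$\phi(x)=g\big(b(x),\phi(b(x))\big).\tag{2}$$

Brown [3] proposed constructing a single global approximation to $\phi$. His method for time series expands $\phi$ in polynomials orthonormal on the data and truncates the expansion by minimum description length (MDL). He gave no error bound, and he suggested that a mapping which smooth functions approximate poorly is of limited use.

Related work falls into three groups. The first concerns regularity. Even for analytic systems, $\phi$ is often only Hölder continuous, with an exponent $\alpha<1$ [4], and its graph is a fractal [5]. The second solves the invariance equation from known equations of motion, using power series, Galerkin polynomials, or neural networks with error certificates [6]. The third works from data. Roughness of $\phi$ hampers the detection of GS [7], although Rulkov and Afraimovich showed that conditioning on the drive's history helps [8]. Tang gives error bounds for kernel approximations in Sobolev spaces, for a linear response chosen by the designer [9]. Treated as a general $\alpha$-Hölder regression function, $\phi$ has optimal mean squared error $N^{-2\alpha/(2\alpha+d)}$ from $N$ noisy samples [10], and regression bounds have been extended to dependent data [11]. To our knowledge, the optimal rate for GS mappings has not been determined.

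Here we show that if the equations have $s>1$ derivatives, the mean squared error can be reduced to $N^{-\gamma}$, up to logarithms, with

$$\gamma=\min\Big\{\frac{2s}{2s+D},\ \frac{2\alpha s}{d_0}\Big\}.\tag{3}$$

The numbers $d_0$ and $D$ are dimensions of the drive attractor and of the joint attractor. The first exponent is the cost of measurement noise. The second is the cost of the gaps left by a finite drive orbit. We prove that both costs are unavoidable.

We begin with the assumptions. Let $x\in\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $y\in\mathbb R^r$. Fix $s>1$, $0<\alpha\le1$, $0<\lambda<1$ and $B\ge1$. The Hölder norm $C^s$ controls the derivatives of order less than $s$ and gives Taylor remainders of order $s$. We normalize it to dominate the supremum and the Lipschitz constant. Let $\mathcal S$ be the class of pairs $(b,g)$ with

$$\|b\|_{C^s},\|g\|_{C^s}\le B,\qquad \mathrm{Lip}_y\,g\le\lambda,\qquad|\phi(x)-\phi(x')|\le B|x-x'|^\alpha .\tag{4}$$

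The last condition always holds for some $\alpha$ and $B$. Indeed, if $\mathrm{Lip}\,b\le L'$ with $L'>1$ and $\mathrm{Lip}_y\,g\le\lambda'$, iterating Eq. (2) gives

$$|\phi(x)-\phi(x')|\le2\|g\|_{C^s}\sum_{k\ge1}\lambda'^{\,k-1}\min(1,L'^k|x-x'|)\le C_{\alpha,L'}\|g\|_{C^s}|x-x'|^\alpha\tag{5}$$

whenever $\alpha<1$ and $\lambda'L'^\alpha\le1$. Sampled smooth flows with a bounded drive attractor fit this setting after a cutoff, provided the symmetric part of the response Jacobian is uniformly negative definite.

The state $x_0$ is drawn from an invariant probability measure $\rho$, and $y_0$ is any measurable function of $x_0$ with $|y_0|\le B$. We observe $x_0,\dots,x_N$ and $Y_n=y_n+\sigma\xi_n$ for $1\le n\le N$. The $\xi_n$ are independent standard Gaussian vectors, independent of $x_0$, and $\sigma>0$. The *risk* of an estimate $\hat\phi$ is $\mathbb E\|\hat\phi-\phi\|_\rho^2$, where $\|\cdot\|_\rho$ is the $L^2(\rho)$ norm. It measures the error at a new drive state whose history is not supplied.

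The only mixing assumption is that, for Lipschitz $u$,

$$|\mathrm{Cov}_\rho(u,u\circ f^n)|\le K\|u\|_{\rm Lip}^2\exp(-n/K).\tag{6}$$

This holds for the natural measure of a mixing hyperbolic attractor of a diffeomorphism [12] and for the classical Lorenz attractor [13]. The measure $\rho$ may be singular.

Let $\mu$ be the law of $(x,\phi(x))$ under $\rho$. We measure the size of a measure $\nu$ by its quantization error [14],

$$q_m(\nu)=\inf_{|\mathcal C|\le m}\int \mathrm{dist}(w,\mathcal C)^{2s}\,d\nu(w),\qquad R_N(\nu)=\min_{m\ge1}\Big\{q_m(\nu)+\frac mN\Big\}.\tag{7}$$

If the support can be covered by $O(h^{-D})$ balls of radius $h$, then $q_m\lesssim m^{-2s/D}$ and $R_N\lesssim N^{-2s/(2s+D)}$. Throughout, $N$ is large, and $\lesssim$ hides constants that depend only on the fixed parameters.

The method measures the description length of $g$ in place of that of $\phi$. Embed $\mathbb T^d$ in $\mathbb R^{2d}$ by sines and cosines, and extend $C^s$ functions off the torus in a fixed linear way. This changes distances and norms by bounded factors. A *code of size $m$* lists $m$ points of the grid of mesh $1/N$ in $\mathbb T^d\times[-B,B]^r$. At each point it lists bounded multiples of $1/N$, one for each Taylor coefficient of order less than $s$. There are at most $N^{\Gamma m}$ such codes, for a constant $\Gamma$.

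Call $(b',g')\in\mathcal S$ *consistent* if $b'(x_n)=x_{n-1}$ for $1\le n\le N$. For each code of size $m\le N$, select one consistent pair whose $g'$ has the listed coefficients to within $1/N$, if such a pair exists. The selection uses only the drive data. It can be made measurable, since the constraints are closed and $\mathcal S$ is compact under locally uniform convergence. Each selected pair has a mapping $\phi'$ given by Eq. (2). We choose the candidate $(\hat b,\hat g,\hat\phi)$ that minimizes

$$\chi^2=\sum_{n=1}^N|Y_n-\phi'(x_n)|^2+4\sigma^2(\Gamma+1)\,m\log N .\tag{8}$$

No knowledge of $\rho$, of $K$, or of any attractor dimension is used.

**Theorem 1.** *Suppose $(f^{-1},g)\in\mathcal S$, Eq. (6) holds, and $q_m(\rho)\lesssim m^{-2s/d_0}$ for some $d_0\ge1$. Then*

$$\mathbb E\|\hat\phi-\phi\|_\rho^2\lesssim(\log N)^3\big[R_N(\mu)+N^{-2s/(2s+d_0)}+N^{-2\alpha s/d_0}\big].\tag{9}$$

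*In particular, if $q_m(\mu)\lesssim m^{-2s/D}$ with $D\ge d_0$, the risk is $O(N^{-\gamma}\log^3N)$. If $f$ is known and candidates are restricted to $b'=f^{-1}$, the risk is $O(R_N(\mu)\log^2N)$.*

Hölder continuity and Jensen's inequality give $q_m(\mu)\lesssim q_m(\rho)^\alpha$, so $D=d_0/\alpha$ is always admissible. One can therefore always achieve

$$\gamma\ge\frac{2\alpha s}{2\alpha s+d_0}>\frac{2\alpha}{2\alpha+d_0},$$

which is strictly better than the regression exponent.

The proof has three steps. The first relates errors in $\phi$ to errors in the equations. Subtracting Eq. (2) for two members of $\mathcal S$ gives

$$|\phi'(x)-\phi(x)|\le C|b'(x)-b(x)|^\alpha+\lambda|(\phi'-\phi)(b(x))|+|(g'-g)(b(x),\phi(b(x)))| .$$

Since $b$ preserves $\rho$,

$$(1-\lambda)\|\phi'-\phi\|_\rho\le\|g'-g\|_\mu+C\Big(\int|b'-b|^{2\alpha}d\rho\Big)^{1/2}.\tag{10}$$

When $b'=b$, the same subtraction gives the two-sided bound

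$$(1-\lambda)\|\phi'-\phi\|_\rho\le\|g'-g\|_\mu\le(1+\lambda)\|\phi'-\phi\|_\rho .\tag{11}$$

The second step bounds the error along the observed orbit, by the standard argument for penalized fits [15]. Let $z'=(\phi'(x_n))_{n=1}^N$ and $y=(y_n)_{n=1}^N$, and let $P(m)$ be the penalty in Eq. (8). Conditional on $x_0$, the variable

$$W'=2\sigma\langle\xi,z'-y\rangle-\tfrac12|z'-y|^2$$

satisfies $\mathbb E\exp(W'/4\sigma^2)=1$. Summing over candidates and using Jensen's inequality,

$$\mathbb E\max\,[W'-P(m')]\le4\sigma^2\log\sum_{m\ge1}N^{-m}\le0 .$$

Now compare $\chi^2$ at the minimizer with its value at a candidate $z^\circ$ of size $m$ that does not depend on the noise. The term $\langle\xi,z^\circ-y\rangle$ has mean zero, so

$$\tfrac12\mathbb E|\hat z-y|^2\le\mathbb E|z^\circ-y|^2+P(m).$$

Put $w_n=(x_n,\phi(x_n))$, and let $\mu_N$ be the empirical measure of $w_0,\dots,w_{N-1}$. For a consistent candidate, $\Delta_n=\phi'(x_n)-\phi(x_n)$ satisfies

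$$|\Delta_{n+1}-(g'-g)(w_n)|\le\lambda|\Delta_n|.$$

Also $|\Delta_0|\le2B$ and $|y_n-\phi(x_n)|\le2B\lambda^n$. Hence $N^{-1}|z'-y|^2$ and $\|g'-g\|_{\mu_N}^2$ bound each other up to a constant factor and an additive $O(1/N)$.

Take an optimal set $\mathcal C$ for $q_m(\mu)$ and move it to the grid. The true pair realizes a code on $\mathcal C$. By Taylor's theorem, the candidate selected for that code satisfies $|g^\circ-g|\lesssim\mathrm{dist}(\cdot,\mathcal C)^s+1/N$ on the graph of $\phi$. Therefore

$$\mathbb E\|\hat g-g\|_{\mu_N}^2\lesssim q_m(\mu)+\frac{m\log N}{N}\qquad(1\le m\le N).\tag{12}$$

The third step passes from the orbit to the invariant measure. Since Eq. (6) concerns pairs of times, only a variance bound is available. Mollification extends Eq. (6) to $\alpha$-Hölder observables, with different constants. If the $\alpha$-Hölder norm of $U$ is at most a fixed power of $N$, then

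$$\mathrm{Var}\Big(\frac1N\sum_{n=1}^NU(x_n)\Big)\lesssim\frac{\log N}{N}\int U^2d\rho+N^{-2}.\tag{13}$$

This follows from the Cauchy–Schwarz inequality for lags up to $C\log N$, and from mixing for longer lags.

**Lemma 1.** *Let $\nu$ be $\rho$ or $\mu$, and let $\nu_N$ be the empirical measure of $N$ consecutive points $x_n$ or $w_n$, respectively. For each $m\le N$ there are random variables $V,Z\ge0$ with $\mathbb EV\lesssim q_m(\nu)+N^{-2s}$ and $\mathbb EZ\lesssim m\log^2N/N$ such that*

$$\int\min(u^2,T^2)\,d\nu\lesssim\int u^2d\nu_N+V+T^2Z\tag{14}$$

*simultaneously for all $T>0$ and all $u$ with $\|u\|_{C^s}\le1$.*

*Proof.* Take optimal centers $c_1,\dots,c_m$, and let $\delta(w)$ be the distance to the nearest one. Normalize the functions $(\delta(w)+1/N-|w-c_i|)_+$ to form a partition of unity $\chi_i$. Their sum is at least $1/N$, so $\mathrm{Lip}\,\chi_i\lesssim N^2$. Let $v(w)\in\mathbb R^p$ list the monomials of degree less than $s$. On the support of $\chi_i$,

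$$u=\theta_i\cdot v+O\big((\delta+1/N)^s\big),\qquad|\theta_i|\lesssim1 .$$

Fix $i$ and put $\tau=N^{-2s-1}$. For each $\kappa=2^{-j}$ with $1\le j\le\lceil\log_2N\rceil$, choose a symmetric matrix $S$ solving

$$S=\tau I+\frac1\kappa\int\frac{\chi_i\,vv^{\mathsf T}}{1+\ell}\,d\nu,\qquad\ell=v^{\mathsf T}S^{-1}v .$$

A solution exists by Brouwer's theorem on the set $\tau I\le S\le(\tau+\kappa^{-1}\sup|v|^2)I$. Equations of this form are familiar from robust covariance estimation [16]. Define

$$G=\frac{\chi_i\,S^{-1/2}vv^{\mathsf T}S^{-1/2}}{1+\ell},\qquad\text{so that}\qquad\int G\,d\nu=\kappa(I-\tau S^{-1}).$$

The Frobenius norm of $G$ equals its trace, $\chi_i\ell/(1+\ell)\le1$. Thus $\int\|G\|_F^2\,d\nu\le\int\mathrm{tr}\,G\,d\nu\le p\kappa$. The Lipschitz constant of $G$ is at most a power of $N$.

Call $\kappa$ *good* if $\|\int G\,d(\nu_N-\nu)\|_F\le\kappa/2$. By Eq. (13) and Chebyshev's inequality, $\kappa$ fails to be good with probability $\lesssim\log N/(N\kappa)$. For good $\kappa$, testing on the vector $S^{1/2}\theta$ shows that, for every $\theta$,

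$$\int\frac{\chi_i(\theta\cdot v)^2}{1+\ell}\,d\nu\le\kappa\,\theta^{\mathsf T}S\theta\le2\int\chi_i(\theta\cdot v)^2d\nu_N+2\tau|\theta|^2 .$$

Since $\min(a^2,T^2)\le(a^2+\ell T^2)/(1+\ell)$, it follows that

$$\int\chi_i\min\big((\theta\cdot v)^2,T^2\big)\,d\nu\le2\int\chi_i(\theta\cdot v)^2d\nu_N+2\tau|\theta|^2+p\kappa T^2 .\tag{15}$$

Let $\kappa_i$ be the smallest good value. If there is none, put $\kappa_i=1$, for which Eq. (15) is trivial. Unless $\kappa_i$ is the last value in the list, $\kappa_i/2$ is not good. Hence

$$\mathbb E\kappa_i\lesssim\frac1N+\sum_\kappa\kappa\,\frac{\log N}{N\kappa}\lesssim\frac{\log^2N}{N}.$$

Summing Eq. (15) over $i$, with $\theta=\theta_i$, proves Eq. (14) with $Z=\sum_i\kappa_i$ and $V=\int(\delta+1/N)^{2s}d(\nu+\nu_N)$. ∎

We can now finish the proof of Theorem 1. Apply Lemma 1 to the components of $\hat g-g$, with $T$ a constant. Together with Eq. (12), this gives

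$$\mathbb E\|\hat g-g\|_\mu^2\lesssim R_N(\mu)\log^2N.$$

The restriction $m\le N$ costs only a constant factor, because $q_1\lesssim1$. Equation (11) now settles the case of a known drive.

For an unknown drive, the embedded components of $\hat b-b$ vanish at $x_1,\dots,x_N$. Put $T_0=N^{-s/d_0}$. For $T_0\le T\le1$, apply Lemma 1 with $m=\lfloor(N/T^2)^{d_0/(2s+d_0)}\rfloor\le N$ to obtain

$$\mathbb E\int\min(|\hat b-b|^2,T^2)\,d\rho\lesssim(T^2/N)^{2s/(2s+d_0)}\log^2N .$$

For bounded $t\ge0$ we have

$$t^{2\alpha}\lesssim T_0^{2\alpha}+\sum_TT^{2\alpha-2}\min(t^2,T^2),$$

where the sum runs over the $O(\log N)$ dyadic values in $[T_0,1]$. The quantity $T^{2\alpha-2}(T^2/N)^{2s/(2s+d_0)}$ is a power of $T$, so it is largest at an endpoint. Its endpoint values are $N^{-2\alpha s/d_0}$ and $N^{-2s/(2s+d_0)}$. Substituting in Eq. (10) proves Eq. (9). ∎

We next ask whether another method could do better. The first answer holds near every individual system.

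**Theorem 2.** *Let $(f^{-1},g_0)\in\mathcal S$, let $\rho$ be any invariant measure, and let $\mu_0$ be the joint measure. There is $\eta_0>0$, depending only on the fixed parameters, with the following property. For $0<\eta\le\eta_0$ and every estimator, even one that knows $f$ and $\rho$, there is a response $g$ with*

$$\|g-g_0\|_{C^s}\le\eta,\qquad R_N(\mu)\lesssim R_N(\mu_0),\qquad\mathbb E\|\hat\phi-\phi\|_\rho^2\gtrsim\frac{\eta^2R_N(\mu_0)}{\log N},$$

*when started at $y_0=\phi(x_0)$.*

If $\alpha<1$ and $\mathrm{Lip}_y\,g_0\,(\mathrm{Lip}\,b)^\alpha<1$, then for small $\eta$ Eq. (5) places all these responses in one class of the form (4). For a known mixing drive, $R_N(\mu_0)$ is therefore the local optimal risk up to logarithms, whatever the fractal structure of $\mu_0$.

*Proof.* We use an adaptive partition of Birman–Solomyak type [17]. Cover the support of $\mu_0$ by grid cubes of side $1/8$ and subdivide dyadically. Call a cube $Q$ of side $h$ *heavy* if $\mu_0(Q)h^{2s}>1/N$. Let $H$ be the number of heavy cubes, which is at least one for large $N$. There are $O(H)$ maximal cubes that are not heavy, and they cover the support. Using their centers in Eq. (7) gives $R_N(\mu_0)\lesssim H/N$.

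Heavy cubes occur at only $O(\log N)$ scales. We can therefore choose $M\ge1$ of them, with a common side $h$ and disjoint doubles, such that

$$NR_N(\mu_0)/\log N\lesssim M\le NR_N(\mu_0).$$

For each chosen cube let $u_Q$ be a rescaled smooth bump in the first component, constant on $Q$ and supported in its double. Normalize it by $\|u_Q\|_{\mu_0}^2=1/N$. Its height is at most $(N\mu_0(Q))^{-1/2}<h^s$. For $\omega\in\{\pm1\}^M$ put

$$g_\omega=g_0+c\eta\sum_Q\omega_Qu_Q,\qquad\varepsilon=c\eta\sqrt{M/N}.$$

If $c$ is small, then $\|g_\omega-g_0\|_{C^s}\le\eta$. If $\eta_0\le(1-\lambda)/2$, then Eq. (11) applies with contraction constant $(1+\lambda)/2$. It gives $\|\phi_\omega-\phi_0\|_\rho\lesssim\varepsilon$, and hence $R_N(\mu_\omega)\lesssim R_N(\mu_0)+\varepsilon^2\lesssim R_N(\mu_0)$.

The Varshamov–Gilbert bound gives a set $\Omega$ of at least $\exp(M/8)$ sign vectors, any two of which differ in at least $M/4$ places. For two of them, and for small $\eta_0$,

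$$\|g_\omega-g_{\omega'}\|_{\mu_\omega}\ge\|g_\omega-g_{\omega'}\|_{\mu_0}-2\eta\|\phi_\omega-\phi_0\|_\rho\ge\varepsilon/2 .$$

By Eq. (11), $\|\phi_\omega-\phi_{\omega'}\|_\rho\ge\varepsilon/4$. The relative entropy between the two data laws is $N\|\phi_\omega-\phi_{\omega'}\|_\rho^2/2\sigma^2\lesssim\eta^2M$. For small $\eta_0$ this is at most $\frac1{16}\log|\Omega|$. Under that condition, every test among the hypotheses has maximal error probability bounded below by an absolute constant [18]. The largest risk is thus $\gtrsim\varepsilon^2$. ∎

The second answer concerns the whole class. An $\alpha$-Hölder graph over $\mathbb T^d$ is covered by $O(h^{-d-r(1-\alpha)})$ balls of radius $h$. Theorem 1 therefore always applies with $d_0=d$ and $D=d+r(1-\alpha)$.

**Theorem 3.** *Let $d\ge2$ and $\alpha r<1$, and let $B$ and $K$ be sufficiently large. Consider all systems in $\mathcal S$ whose drive preserves Lebesgue measure $\rho$ and satisfies Eq. (6), with all allowed initial states. Then*

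$$\frac{N^{-\gamma}}{\log^3N}\lesssim\inf_{\hat\phi}\,\sup\,\mathbb E\|\hat\phi-\phi\|_\rho^2\lesssim N^{-\gamma}\log^3N,\qquad\gamma=\min\Big\{\frac{2s}{2s+d+r(1-\alpha)},\frac{2\alpha s}{d}\Big\}.$$

For a scalar response this covers every $\alpha<1$. The gaps in the drive orbit dominate the noise exactly when $\alpha(2s+D)<d$.

Only the lower bound remains to be proved. Take a symmetric positive definite $A\in SL(d,\mathbb Z)$ without eigenvalue $1$, for example a direct sum of the blocks

$$\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad\begin{pmatrix}3&2&1\\2&2&1\\1&1&1\end{pmatrix}.$$

Let $L=\|A\|$ and $Ae=Le$, with $|e|=1$. Replacing $A$ by a power makes $L$ as large as needed. In particular we require $L^{-\alpha}\le\min(\lambda,1/2)$ and $L^{1-\alpha}>2$. Put $\beta=L^{-\alpha}(1-1/\log N)$.

We use responses $g=\beta\zeta(y)+\psi(x)$ with $|\psi|\le1$. Here $\zeta$ is a fixed smooth $1$-Lipschitz map, bounded with all its derivatives, that equals the identity for $|y|\le2$. Then

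$$\phi(x)=\sum_{k\ge1}\beta^{k-1}\psi(b^k(x)).\tag{16}$$

The margin in $\beta$ lets us raise $\mathrm{Lip}_y\,g$ by $L^{-\alpha}/\log N$, or raise $\mathrm{Lip}\,b$ to $L(1+o(1/\log N))$, while keeping Eq. (5) with a uniform constant.

For the first exponent we take $b=A$ and construct a graph that is as spread out as possible.

**Lemma 2.** *There is a vector-valued trigonometric polynomial $\Psi$ such that $\Phi(x)=\sum_{k\ge1}\beta^{k-1}\Psi(A^kx)$ satisfies*

$$|\Phi(x+te)-\Phi(x)|\gtrsim|t|^{\log(1/\beta)/\log L}$$

*for all $x$, all small $|t|$, and all $\beta\in[L^{-\alpha}/2,L^{-\alpha}]$.*

*Proof.* For $z\in\mathbb T^d$, $1\le t\le L$ and scalar $\psi\in C^1$, define

$$W_\psi(z,t,\beta)=\sum_{k\in\mathbb Z}\beta^k\big[\psi(A^kz+L^kte)-\psi(A^kz)\big].$$

The $k$th term is at most $\beta^k\min(2\|\psi\|_\infty,L^{k+1}\|\partial_e\psi\|_\infty)$, so the series converges uniformly. We claim that for each $(z,t,\beta)$ some $W_\psi$ is nonzero.

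The line $\tau\mapsto z+\tau e$ is injective in the torus. Otherwise some $\tau e\neq0$ would be an integer vector, and so would all the vectors $A^{-k}\tau e$, which tend to zero. Take a compactly supported $C^1$ function $\varrho(\tau)$ on this line, and extend it to thinner and thinner tubes using a transverse cutoff. The extensions have bounded $\|\psi\|_\infty$ and $\|\partial_e\psi\|_\infty$. By dominated convergence,

$$W_\psi\to\int n(\tau)\varrho'(\tau)\,d\tau,\qquad n=\sum_k\beta^k\mathbf 1_{I_k}.$$

Here $I_k$ is the parameter interval of the segment from $A^kz$ to $A^kz+L^kte$ if that segment lies on the line, and is empty otherwise.

If every $W_\psi$ vanished, the locally integrable function $n$ would be constant almost everywhere. But $n\ge1$ on $I_0=[0,t]$, whereas its mean over $[-R,R]$ is at most $\sum_k\beta^k\min(1,L^{k+1}/2R)$, which tends to zero. This proves the claim.

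Density of trigonometric polynomials in $C^1$ and compactness of the parameter set now give a finite vector $\Psi$ with $|W_\Psi|\ge c>0$ everywhere. For small $t>0$, choose $j$ with $1\le L^jt<L$. Then

$$\Phi(x+te)-\Phi(x)=\beta^{j-1}\big[W_\Psi(A^jx,L^jt,\beta)+O((\beta L)^{-j})\big],$$

which gives the bound. Negative $t$ follows by exchanging the two points. ∎

We now average over coefficients, as in potential-theoretic studies of random Weierstrass graphs [19]. Let $\psi=a\Psi$, where the matrix $a$ has $r$ rows and independent entries, uniform on a small interval about zero. For a fixed vector $z$, the probability that $|az|\le\sqrt r\,h$ is $\lesssim(h/|z|)^r$.

Divide $\mathbb T^d\times\mathbb R^r$ into cubes $Q$ of side $h\asymp N^{-1/(2s+D)}$, where $D=d+r(1-\alpha)$. Slice each set $\{x:(x,\phi(x))\in Q\}$ by lines parallel to $e$, and apply the Cauchy–Schwarz inequality in the transverse variables. This gives

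$$\sum_Q\mu(Q)^2\lesssim h^{d-1}\int_{\mathbb T^d}\int_{|t|\le\sqrt d\,h}\mathbf 1\big\{|\phi(x+te)-\phi(x)|\le\sqrt r\,h\big\}\,dt\,dx .$$

The exponent in Lemma 2 is $\alpha_N=\alpha+O(1/\log N)$. Since $\alpha r<1$, the mean of the right side over $a$ is

$$\lesssim h^{d-1}\int_0^{\sqrt d\,h}(h/t^{\alpha_N})^r\,dt\lesssim h^{D}.$$

Fix $a$ with $\sum_Q\mu(Q)^2\lesssim h^D$. Any $m$ balls of radius $h$ meet $O(m)$ cubes, so their total mass is $O((mh^D)^{1/2})$. Thus $q_m(\mu)\ge h^{2s}/2$ for $m\le ch^{-D}$, and $R_N(\mu)\gtrsim N^{-2s/(2s+D)}$. Theorem 2 with $\eta=L^{-\alpha}/\log N$ gives the first lower bound.

For the second exponent we perturb the drive where the orbit has not been. Divide $\mathbb T^d$ into cells of side $h=1/\lceil(2N)^{1/d}\rceil$, and put $\varepsilon=h^s$. Fix a smooth divergence-free field $X$, compactly supported inside the unit cube and equal to $e$ on the concentric cube of side $1/2$. Such a field is obtained by cutting off a linear stream function in a plane containing $e$.

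Let $\Theta_\omega$ act in each cell $Q$ as the rescaled flow of $X$ for time $\omega_Q\varepsilon/h$, where the $\omega_Q$ are independent and uniform on $[0,1]$. Put $b_\omega=A\Theta_\omega$. These maps preserve volume, are bounded in $C^s$, and satisfy $\|D\Theta_\omega-I\|\le\vartheta=O(h^{s-1})$.

They also satisfy Eq. (6) with a common $K$. For large $N$ they are Anosov and conjugate to $A$, and the conjugacies, their inverses and the unstable Jacobians obey uniform Hölder bounds. On a fixed Markov coding of $A$, volume therefore corresponds to Gibbs measures with uniformly Hölder potentials. For such measures, the constants in the exponential decay of correlations depend only on the coding and the Hölder bounds [12].

Number the coordinates and choose the sign of $e$ so that its first component is $c_1\ge d^{-1/2}$. Take $\psi=(\cos2\pi x^{(1)},0,\dots,0)$ and $y_0=0$. The orbit can be generated backward from the uniform point $x_N$, which is independent of $\omega$.

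For a given cell $Q$, the points $x_1,\dots,x_N$ all miss $Q$ with probability at least $1-Nh^d\ge1/2$. Neither this event nor the data on it depend on $\omega_Q$. For $x\in Q$, every estimator thus has mean squared error at least half the smallest variance of $\phi_\omega(x)$ in $\omega_Q$, the other parameters being fixed.

Let $x$ lie in the central cube of $Q$ of side $h/4$, and put

$$z_k=\frac{1}{\varepsilon L^k}\,\frac{\partial\,b_\omega^k(x)}{\partial\omega_Q}.$$

Then $z_1=e$, and the chain rule gives

$$|z_{k+1}-e|\le|z_k-e|+\vartheta|z_k|+\|X\|_\infty L^{-k}.$$

The last term accounts for returns to $Q$. Consequently

$$1+|z_k-e|\le(1+\vartheta)^k\Big(1+\frac{\|X\|_\infty}{L-1}\Big).$$

Let $j=O(\log N)$ be the least integer with $c_1\varepsilon L^j\ge2$. For large $L$ and $N$ we have $|z_k-e|\le c_1/2$ for all $k\le j$. The first coordinate $\theta_k$ of $b_\omega^k(x)$ then increases with $\omega_Q$, at a speed between $\frac12c_1\varepsilon L^k$ and $\frac32c_1\varepsilon L^k$.

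Consider the initial interval of $\omega_Q$ on which $\theta_j$ advances by one period. On this interval, the terms $k<j$ of Eq. (16) vary by at most $6\pi\beta^{j-1}/(\beta L-1)$ in total. The terms $k>j$ have total size at most $\beta^j/(1-\beta)$. For large $L$, the first component of $\phi_\omega(x)$ is therefore

$$\text{constant}+\beta^{j-1}(\cos2\pi\theta_j+\text{error}),\qquad|\text{error}|\le\tfrac14 .$$

Each of the events $\cos2\pi\theta_j\ge\frac12$ and $\cos2\pi\theta_j\le-\frac12$ occupies length at least $1/(9L)$ in this interval. The variance is thus $\gtrsim\beta^{2j}\asymp\varepsilon^{2\alpha}\asymp N^{-2\alpha s/d}$. The central cubes have total volume $4^{-d}$, so integrating over $x$ completes the proof of Theorem 3. ∎

A classical example [5] shows how much is gained over expanding $\phi$ itself. Let $b$ be the $2\times2$ block above, with $L=(3+\sqrt5)/2$, and let

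$$y_{n+1}=L^{-\alpha}y_n+\cos2\pi x_n^{(1)},\qquad0<\alpha<1.$$

Equation (16), with $\beta=L^{-\alpha}$, is then a Fourier series whose $k$th frequency has size $\asymp L^k$. By Parseval's identity, every polynomial of degree $n$ in the embedded coordinates has squared error $\gtrsim n^{-2\alpha}$. At most $N$ functions can be orthonormal on $N$ data points, so a basis complete through degree $n$ requires $n\lesssim N^{1/2}$.

The expansion of Ref. [3] therefore has squared error $\gtrsim N^{-\alpha}$ on this system, even without noise and however its coefficients are selected. The system is infinitely smooth, so Theorem 1 with $s$ large gives $O(N^{-1+\epsilon})$ in the presence of noise, for any prescribed $\epsilon>0$.

In summary, the accuracy with which a GS mapping can be learned is governed by the smoothness of the equations and the size of the joint attractor. The roughness of the mapping enlarges that attractor and amplifies uncertainty about the drive, and Eq. (3) accounts for both effects. The results assume uniform contraction, exact drive measurements, and known class parameters and noise level. They concern statistical accuracy, and we make no claim that Eq. (8) can be minimized efficiently.

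---

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

[2] N. F. Rulkov, M. M. Sushchik, L. S. Tsimring, and H. D. I. Abarbanel, Phys. Rev. E **51**, 980 (1995).

[3] R. Brown, Phys. Rev. Lett. **81**, 4835 (1998).

[4] B. R. Hunt, E. Ott, and J. A. Yorke, Phys. Rev. E **55**, 4029 (1997); J. Stark, Ergodic Theory Dynam. Systems **19**, 155 (1999); L. Grigoryeva, A. Hart, and J.-P. Ortega, arXiv:2010.03218. Estimates such as Eq. (5) are standard in this literature.

[5] J. L. Kaplan, J. Mallet-Paret, and J. A. Yorke, Ergodic Theory Dynam. Systems **4**, 261 (1984).

[6] N. Kazantzis and C. Kravaris, Systems Control Lett. **34**, 241 (1998); C. Doebeli *et al.*, arXiv:2412.13371; M. U. B. Niazi *et al.*, arXiv:2501.11655; H. Berin-Costain, H. Wang, K. Morris, and J. Liu, arXiv:2603.20434.

[7] P. So, E. Barreto, K. Josić, E. Sander, and S. J. Schiff, Phys. Rev. E **65**, 046225 (2002).

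[8] N. F. Rulkov and V. S. Afraimovich, arXiv:nlin/0303022.

[9] W. Tang, arXiv:2509.20596.

[10] C. J. Stone, Ann. Statist. **10**, 1040 (1982).

[11] H. Hang and I. Steinwart, Ann. Statist. **45**, 708 (2017); I. Ziemann, H. Sandberg, and N. Matni, arXiv:2202.08311; I. Ziemann and S. Tu, arXiv:2206.08269. For consistency under decay of correlations, see I. Steinwart and M. Anghel, arXiv:0707.0322.

[12] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms* (Springer, 1975). Explicit constants are given by L. Stoyanov, Asymptot. Anal. **43**, 131 (2005); see also arXiv:1610.08160, Theorem 2.

[13] V. Araújo and I. Melbourne, Ann. Henri Poincaré **17**, 2975 (2016).

[14] S. Graf and H. Luschgy, *Foundations of Quantization for Probability Distributions* (Springer, 2000).

[15] A. R. Barron and T. M. Cover, IEEE Trans. Inform. Theory **37**, 1034 (1991). Fitting a model through its simulated output is the output-error principle; see L. Ljung, *System Identification* (Prentice Hall, 1999).

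[16] R. A. Maronna, Ann. Statist. **4**, 51 (1976).

[17] M. Sh. Birman and M. Z. Solomyak, Mat. Sb. **73**, 331 (1967); P. Binev, A. Cohen, W. Dahmen, R. DeVore, and V. Temlyakov, J. Mach. Learn. Res. **6**, 1297 (2005).

[18] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Theorems 2.2 and 2.5.

[19] B. R. Hunt, Proc. Amer. Math. Soc. **126**, 791 (1998).
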